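\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rec}[equation]{Recollection}

\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\Aut}{Aut}\dmo{\End}{End}\dmo{\Hom}{Hom}\dmo{\Fun}{Fun}
\dmo{\Ind}{Ind}\dmo{\Res}{Res}\dmo{\Infl}{Infl}\dmo{\Nm}{Nm}
\dmo{\Map}{Map}\dmo{\Ker}{Ker}\dmo{\soc}{soc}\dmo{\can}{can}
\DeclareMathOperator*{\colim}{colim}
\nc{\kk}{\Bbbk}\nc{\id}{\mathrm{id}}\nc{\op}{\mathrm{op}}
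\nc{\unit}{\mathbf{1}}\nc{\eps}{\varepsilon}
\nc{\cA}{\mathcal{A}}\nc{\cC}{\mathcal{C}}\nc{\cD}{\mathcal{D}}
\nc{\cF}{\mathcal{F}}\nc{\cK}{\mathcal{K}}\nc{\cL}{\mathcal{L}}
\nc{\cM}{\mathcal{M}}\nc{\cO}{\mathcal{O}}\nc{\cR}{\mathcal{R}}
\nc{\cT}{\mathcal{T}}\nc{\cU}{\mathcal{U}}
\nc{\Lp}{\cL_{\oplus}}\nc{\Kb}{\mathsf{K}^{b}}
\nc{\KZ}{\mathrm{K}_0}\nc{\GZ}{\mathrm{G}_0}
\nc{\Tame}{\mathsf{Tame}}\nc{\Et}{\widetilde{E}}\nc{\Dh}{\widehat{\cD}}
\nc{\hq}{/\!\!/}

\begin{document}

\title{Categorification of canonical Brauer induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify Boltje's canonical Brauer induction in every characteristic. For the subgroups of a fixed finite group, we construct functors from representations to bounded complexes over the mackeyfication of one-dimensional representations. These functors commute with restriction and conjugation, they resolve every representation, and their Euler characteristic is Boltje's formula. In particular, finite monomial resolutions of modular representations can be chosen functorially and compatibly with restriction. The proof combines d\'evissage with a local-to-global principle for the K-theory of categories of transformations.
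\end{abstract}

\maketitle
\tableofcontents

\begin{center}\textsc{Preamble}\end{center}

Brauer's theorem writes every character of a finite group as an integral combination of characters induced from one-dimensional ones. Boltje~\cite{Bol90,Bol98} singled out one such expression, which is additive and commutes with restriction, and which also exists for modular characters. Balmer and Mutlu~\cite{BM26} have lifted the two constructions underlying his theory to Mackey 2-functors, with the declared goal of lifting canonical induction itself. We carry out this last step for Brauer induction, both ordinary and modular.

Our statements only involve additive categories and bounded complexes. The proofs use stable $\infty$-categories and their algebraic K-theory.

\section{Introduction}

Fix a finite group~$\Gamma$ and an algebraically closed field~$\kk$ of characteristic~$p\ge0$. For $H\le\Gamma$, let $\cR(H)$ be the category of finite-dimensional $\kk H$-modules, and let $\cL(H)$ be the full subcategory of direct sums of one-dimensional modules. These are restriction 2-functors in the local setting of~\cite{BM26}. The right mackeyfication~$\Lp$ is obtained from~$\cL$ by freely adjoining induction. It comes with morphisms
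\[
\cL\xrightarrow{\ \eta\ }\Lp\xrightarrow{\ \eps\ }\cR,
\]
where $\eps$ turns formal induction into actual induction. The group $\KZ(\Lp(H))$ is free on the conjugacy classes of pairs $(K,\psi)$, with $K\le H$ and $\psi\colon K\to\kk^\times$ a character. Boltje's formula is a section
\[
\beta_H\colon\GZ(\kk H)\to\KZ(\Lp(H))
\]
of the map induced by~$\eps$ (Recollection~\ref{Rec:Boltje}). It has coefficients of both signs, so a categorification should take values in the bounded homotopy category~$\Kb(\Lp)$.

\begin{Thm}[Section~\ref{sec:can}]\label{Thm:main}
There exists a $\kk$-linear morphism of restriction 2-functors $\can\colon\cR\to\Kb(\Lp)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item It extends~$\eta$, that is, the following triangle commutes up to isomorphism:
\[
\xymatrix@C=3em@R=1.2em{
\cL\ar[r]\ar[rd]_-{\eta} & \cR\ar@{-->}[d]^-{\can}\\ & \Kb(\Lp).}
\]
\item For every $H\le\Gamma$ and $V\in\cR(H)$, the complex $\eps\can_H(V)$ has homology only in degree zero. That homology is~$V$, naturally in $V$ and in~$H$.
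\item The class of $\can_H(V)$ in $\KZ(\Lp(H))$ is $\beta_H[V]$.
\item There is an integer~$n$ such that every $\can_H(V)$ is represented by a complex in degrees between $-n$ and~$n$.
\end{enumerate}
\end{Thm}

The substance of the theorem is the case where $p$ divides~$|\Gamma|$. There, Balmer and Gallauer~\cite{BG23} proved that each module has a finite resolution by $p$-permutation modules. Their resolutions are found one module and one group at a time. Theorem~\ref{Thm:main} shows that the choices can be made coherently. Call a module \emph{monomial} if it is a direct sum of modules induced from one-dimensional ones.

\begin{Cor}[Section~\ref{sec:examples}]\label{Cor:resolution}
There exist an integer~$n$ and, for every $H\le\Gamma$ and $V\in\cR(H)$, a resolution by monomial $\kk H$-modules
\[
0\to P_n\to\cdots\to P_0\to V\to0
\]
such that $V\mapsto P_\bullet$ is a $\kk$-linear functor to the homotopy category. These functors commute with restriction and conjugation up to coherent natural isomorphisms. In the Green ring, $\sum(-1)^i[P_i]$ is the image of~$\beta_H[V]$.
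\end{Cor}

Canonical induction is classically used to extend invariants from one-dimensional characters to all characters. This principle now holds for functors. Composing $\can$ with the morphism $\Lp\to\cM$ given by the universal property~\cite[Theorem~1.1]{BM26} yields:

\begin{Cor}
Let $\cM$ be a Mackey 2-functor on~$\Gamma$. Every morphism of restriction 2-functors $\cL\to\cM$ extends to a morphism $\cR\to\Kb(\cM)$.
\end{Cor}

Not every canonical induction formula can be lifted in this way. We show in Proposition~\ref{Prop:sharp} that the formula for trivial source modules~\cite{Bol98b} has no analogous categorification as soon as $p$ divides~$|\Gamma|$.

Let us explain the proof of Theorem~\ref{Thm:main}. The heart of the matter is to treat the $p$-subgroups. A module over a $p$-group~$K$ is built from trivial modules through its socle filtration. That filtration is functorial, but it does not commute with restriction. We construct the transformation one conjugacy class of subgroups at a time, and at each step we meet an obstruction in~$\KZ$, which depends on the earlier choices. By d\'evissage, the inclusion of trivial modules into all modules is an equivalence on K-theory spectra. This inclusion does commute with restriction. We prove that the K-theory of a suitable category of transformations can be glued from such local information. The outcome is one class in~$\KZ$ that prescribes all the choices and removes all the obstructions.

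We now turn to earlier work. For complex representations, explicit Brauer induction goes back to Snaith~\cite{Sna88}, Boltje~\cite{Bol90} and Symonds~\cite{Sym91}. The closest precursor of Theorem~\ref{Thm:main} is Boltje's theory of monomial resolutions~\cite{Bol01}, which realizes the complex formula as an Euler characteristic. We make no claim of priority in characteristic zero. Those resolutions are required to remain exact on the eigenspaces of all subgroups, a condition that is usually incompatible with finite length in characteristic~$p$; compare~\cite{BSW17}. A categorification by combinatorial objects is asked for in~\cite{BoM23}. Schwede~\cite{Sch26} lifts the complex formula to global homotopy theory. Mutlu~\cite{Mut26} develops canonical induction for functors on Green categories, with values in modules and with group orders inverted.

On the modular side, we borrow three ideas from~\cite{BB20,BG23}: resolutions that are free in a long range, Koszul complexes obtained by tensor induction, and the use of Thomason's theorem~\cite{Tho97}. An extension of~\cite{BG23} to infinite groups, by descent, appears in~\cite{GP26}.

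Two limitations should be kept in mind. We do not claim that $\can$ is unique. Moreover our theorem is local, in that the ambient group~$\Gamma$ is arbitrary but fixed. We do not know whether, for $p>0$, a single transformation can serve all finite groups and commute with inflation.

Sections~\ref{sec:Koszul}--\ref{sec:K} treat the $p$-subgroups, and Section~\ref{sec:can} assembles the general case.

\section{Recollections and preparations}

\subsection{Mackeyfication and marks}

\begin{Conv}
Groupoids faithfully embedded in~$\Gamma$ are biequivalent to finite $\Gamma$-sets~\cite[Appendix~B]{BD20}, and we use the latter. Thus a restriction 2-functor~$\cA$ is a contravariant pseudo-functor from finite $\Gamma$-sets to additive categories that turns disjoint unions into products. Morphisms are pseudo-natural transformations. We write $\cA(H)$ for~$\cA(\Gamma/H)$.

The category $\cR(X)$ consists of the equivariant vector bundles on~$X$. It contains $\cL(X)$, where the fibers are sums of one-dimensional modules for the stabilizers. It also contains $\cT(X)$, where the stabilizers act trivially. We call one-dimensional modules \emph{lines}.

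Complexes are graded homologically, and $(-)^\natural$ denotes idempotent completion. For $p=0$, the only $p$-group is the trivial group.
\end{Conv}

\begin{Rec}[{\cite[Section~5]{BM26}}]
An object of $\cA_\oplus(X)$ is a pair $(Y,a)$ with $Y\to X$ and $a\in\cA(Y)$. A morphism $(Y,a)\to(Y',a')$ is represented by a span $Y\xleftarrow{q}A\xrightarrow{q'}Y'$ over~$X$ together with a morphism $f\colon q^*a\to q'^*a'$. Spans compose by pullback. The trace relations amount to the formula
\begin{equation}\label{eq:Hom}
\Hom\big((Y,a),(Y',a')\big)=\bigoplus_{A}\Hom_{\cA(A)}(q^*a,q'^*a')_{\Aut(A)},
\end{equation}
where $A$ runs through the isomorphism classes of orbits over $Y\times_XY'$. The unit is $\eta(a)=(X,a)$.

In particular $\Omega:=\cT_\oplus$ is the $\kk$-linear Burnside category. We write $[Y]$ for its objects and $\unit$ for its tensor unit. It is a full subcategory of~$\Lp$, on which it acts by fiber product.
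\end{Rec}

\begin{Not}
We describe objects of $\Lp(H)$ by $H$-sets. For $K\le H$, the \emph{mark} at~$K$ is the functor
\[
\Psi^K\colon\Lp(H)\to\cR(N_H(K)),\qquad (Y,\Lambda)\mapsto\bigoplus_{y\in Y^K}\Lambda_y,
\]
which sends a morphism $(A,f)$ to $\sum_{a\in A^K}f_a$. It is a component of the mark transformation of~\cite[Section~9]{BM26}, and $\Psi^1=\eps$. We extend it to summands and to complexes.
\end{Not}

The following is standard for the Burnside category; compare~\cite{TW95}.

\begin{Lem}\label{Lem:marks}
The marks define an injection
\[
\KZ(\Lp(H)^\natural)\to\prod_{K\le H}\GZ(\kk N_H(K)).
\]
In particular, an object of $\Lp(H)^\natural$ whose marks all vanish is zero.
\end{Lem}

\begin{proof}
The category has finite-dimensional Hom spaces, so it is Krull--Schmidt. For $K\le H$, put $N=N_H(K)$ and $Y_K=(H/K,\Lambda_K)$, where $\Lambda_K$ is the sum of all lines of~$K$. By~\eqref{eq:Hom}, the functor $\Psi^K$ maps $\End(Y_K)$ onto $\End_{\kk N}(\Ind_K^N\Lambda_K)$. The kernel consists of morphisms that factor through sums of objects $Y_L$ with $|L|<|K|$.

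Let $Y$ be indecomposable, and choose $K$ of minimal order such that $Y$ is a summand of~$Y_K$. The corresponding idempotent is not in that kernel. Hence $\Psi^KY$ is an indecomposable summand of $\Ind_K^N\Lambda_K$, and it determines $Y$ among the summands of~$Y_K$. Moreover $\Psi^LY=0$ unless $L$ is subconjugate to~$K$.

By triangularity, it remains to see that the indecomposable summands of $\Ind_K^N\Lambda_K$ have linearly independent classes in~$\GZ(\kk N)$. Let $\psi$ run through the lines of~$K$ up to $N$-conjugacy, with stabilizers~$N_\psi$. By Clifford theory, the summands are induced from the indecomposable projective $\kk(N_\psi/\Ker\psi)$-modules on which $K$ acts through~$\psi$. Independence follows because Cartan matrices of group algebras are non-singular.
\end{proof}

\subsection{Boltje's formula}

\begin{Rec}[\cite{Bol90,Bol98}]\label{Rec:Boltje}
Let $m_{K,\psi}\colon\KZ(\Lp(H))\to\mathbb{Z}$ be the multiplicity of the line~$\psi$ in the restriction of $\Psi^K$ to~$K$. These functions are triangular on the generators~$(H/K,\psi)$. So the conjugacy classes of pairs $(K,\psi)$ give a basis of~$\KZ(\Lp(H))$. The \emph{canonical Brauer induction formula} is the unique element $\beta_H[V]$ such that
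\[
m_{K,\psi}(\beta_H[V])=[\Res_KV:\psi]\qquad\text{for all }(K,\psi),
\]
where the right-hand side is the multiplicity as a composition factor.

Here is a quick reminder of why it is integral. With $W=N_H(K,\psi)/K$, put
\[
\ell_{K,\psi}=\frac1{|W|}\sum_{w\in W}\ \sum_{\psi'|_K=\psi}m_{\langle K,w\rangle,\psi'}.
\]
On a line bundle $(Y,\Lambda)$, this counts the $W$-orbits of points $y\in Y^K$ with $\Lambda_y\cong\psi$. So the $\ell_{K,\psi}$ form a unitriangular system of integral coordinates. A simple $\langle K,w\rangle$-module lying over~$\psi$ is a line, since $K$ acts on it by scalars. Hence $\ell_{K,\psi}(\beta_H[V])=[\Res_KV:\psi]$, which is an integer.
\end{Rec}

\begin{Lem}\label{Lem:Boltje}
For $K\le H$, the class $\Psi^K\beta_H[V]\in\GZ(\kk N_H(K))$ is the sum of those composition factors of $\Res_{N_H(K)}V$ whose restriction to~$K$ belongs to~$\cL(K)$.
\end{Lem}

\begin{proof}
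We compare Brauer characters at a $p$-regular element $s\in N_H(K)$. Put $K'=\langle K,s\rangle$. For any class~$\xi$, the value of $\Psi^K\xi$ at~$s$ is $\sum_{\psi'}m_{K',\psi'}(\xi)\,\psi'(s)$, where $\psi'$ runs through the lines of~$K'$. For $\xi=\beta_H[V]$, this is the contribution of the one-dimensional composition factors of~$\Res_{K'}V$. Any other simple $K'$-module lying over a line of~$K$ has several $K$-isotypic components. They are permuted transitively by~$s$, so its character vanishes at~$s$.
\end{proof}

\subsection{Dress idempotents}

\begin{Rec}[\cite{Dre69}]\label{Rec:Dress}
A subgroup $J$ is \emph{$p$-perfect} if $O^p(J)=J$. To such a~$J$ corresponds an idempotent $e_J$ of the $p$-local Burnside ring, and hence of $\End_{\Omega(\Gamma)}(\unit)$. Its mark at~$K$ is $1$ if $O^p(K)$ is conjugate to~$J$, and $0$ otherwise. The object $e_1\unit$ is a summand of $[\Gamma/P]$, for $P$ a Sylow $p$-subgroup.

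Let $N_J=N_\Gamma(J)$, and write $e_J$ also for the idempotent of~$N_J$. Then, as in~\cite{TW95},
\begin{equation}\label{eq:Dress}
\unit\cong\bigoplus_{J}\Ind_{N_J}^\Gamma(e_J\unit)
\end{equation}
in $\Omega(\Gamma)^\natural$, with $J$ running through the $p$-perfect subgroups up to conjugacy. Indeed, the transfers of the~$e_J$ add up to~$1$, as one checks on integral marks. So $\unit$ is a summand of the right-hand side. All marks of the latter are one-dimensional, and Lemma~\ref{Lem:marks} concludes.
\end{Rec}

\subsection{Derived categories}

\begin{Not}
Let $\cD(X)$ be the stable $\infty$-category of additive functors from $\Omega(X)^\op$ to spectra. It is the derived category of $\kk$-linear Mackey functors over~$X$. Its compact objects are called \emph{perfect}, and their homotopy category is $\Kb(\Omega(X)^\natural)$. The category $\cD(X)$ has the standard t-structure and a tensor product that preserves connective objects. Restriction $f^*$ is symmetric monoidal and t-exact. It has induction $f_*$ as two-sided adjoint, with base change and projection formula.

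A \emph{family} is a full subcategory~$\cF$ of the orbit category of~$\Gamma$ such that, for every map $y\to x$ with $x\in\cF$, we have $y\in\cF$. Let $\cO$ be the family of orbits whose stabilizers are $p$-groups. All our families are contained in~$\cO$, and we work with a skeleton. In $\cD(\Gamma)$, put $E_\cF=\colim_{y\in\cF}[y]$ and form the exact triangle
\[
E_\cF\to\unit\to\Et_\cF.
\]
The object $E_\cF$ is the Bredon chain complex of the classifying space of~$\cF$. The object $\Et_\cF$ is connective and $\otimes$-idempotent, and it restricts to zero on every $y\in\cF$.
\end{Not}

\begin{Lem}[{compare \cite{MNN17}}]\label{Lem:descent}
Let $\Dh_\cF(X)=\lim\cD(y)$, with the limit taken over the maps $y\to X$ with $y\in\cF$. The restriction $j^*\colon\cD(X)\to\Dh_\cF(X)$ has a fully faithful left adjoint~$j_!$, and $j_!j^*\simeq E_\cF\otimes-$. For $\cF=\cO$, it induces an equivalence $e_1\cD(X)\simeq\Dh_\cO(X)$.
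\end{Lem}

\begin{proof}
The left adjoint is $j_!M=\colim_{f\colon y\to X}f_*M_y$, and the projection formula computes~$j_!j^*$. Let $z\to X$ with $z\in\cF$. All orbits of $y\times_Xz$ lie in~$\cF$, so base change identifies the restriction of $f_*M_y$ to~$z$ with $[y\times_Xz]\otimes M_z$. The colimit of these is $E_\cF\otimes M_z\simeq M_z$. Thus the unit of the adjunction is invertible.

Finally $E_\cO\simeq e_1\unit$. Indeed $1-e_1$ kills $[y]$ for every $y\in\cO$, and $e_1\Et_\cO$ is a summand of $[\Gamma/P]\otimes\Et_\cO=0$.
\end{proof}

\section{Construction of Koszul objects}\label{sec:Koszul}

The Koszul complexes of~\cite{BG23} are complexes of permutation modules. Their differentials need not square to zero in the Burnside category, so we use a simplicial form of tensor induction instead.

\begin{Rec}\label{Rec:norm}
Let $G\le N$ be finite groups. The functor $Y\mapsto\Map_G(N,Y)$, from $G$-sets to $N$-sets, preserves pullbacks and therefore acts on spans. This action is polynomial of degree at most $[N:G]$ with respect to disjoint union of spans. Polynomial maps extend uniquely to group completions~\cite{Dre71}. We obtain a functor $\Nm_G^N$ of finite degree between the integral Burnside categories, which preserves $0$ and~$\unit$.

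Following Dold and Puppe~\cite{DP61}, we extend it to complexes in non-negative degrees. One applies it levelwise to the associated simplicial object, and then normalizes in the idempotent completion. The extension preserves homotopy equivalences. It also preserves bounded complexes, since the degree is finite.

The double coset formula for $\Map_G(N,-)$ extends to virtual spans, by uniqueness of polynomial extensions. With the Eilenberg--Zilber theorem, it gives for every $L\le N$ a natural homotopy equivalence
\begin{equation}\label{eq:norm}
\Res_L\Nm_G^N(C)\simeq\bigotimes_{g\in L\backslash N/G}\Nm_{L\cap{}^gG}^{L}\Res_{L\cap{}^gG}({}^gC).
\end{equation}
\end{Rec}

\begin{Prop}\label{Prop:Koszul}
For every $x=\Gamma/K$ in~$\cO$, there exists an exact triangle $Q_x\to\unit\to Z_x$ of perfect objects of~$\cD(\Gamma)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item If $y\in\cO$ admits no map $x\to y$, then $Z_x$ restricts to zero on~$y$.
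\item If a family~$\cF$ contains $\Gamma/L$ for all $L<K$, then the restriction of $\Et_\cF\otimes Q_x$ to~$x$ is $2$-connective.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $N=N_\Gamma(K)$, and let $L\le N$ be a $p$-subgroup that does not contain~$K$. Choose a maximal subgroup~$M$ of the $p$-group $G=KL$ with $L\le M$. Then $M$ is normal of index~$p$ in~$G$ and does not contain~$K$. Choose a generator~$t$ of~$G/M$. In the integral Burnside category of~$G$, consider the complex
\[
C_L=\Big(\unit\xrightarrow{\ \text{transfer}\ }[G/M]\xrightarrow{\ 1-t\ }[G/M]\xrightarrow{\ \text{projection}\ }\unit\Big)
\]
in degrees $3,2,1,0$. It receives a map from~$\unit$ in degree zero. Its restriction to~$M$ is the tensor product of~$\unit$ with an exact complex of free abelian groups, hence is contractible. Put
\[
Z=\kk\otimes\bigotimes_L\Nm_{KL}^N(C_L),
\]
with $L$ running through all subgroups as above. It comes with a map $\unit\to Z$. By~\eqref{eq:norm}, the restriction of $Z$ to any such~$L$ is contractible, because it has $\Res_LC_L$ as a tensor factor.

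Let $Z_x=\Ind_N^\Gamma Z$, with the adjoint map $\unit\to Z_x$. Let $L\le\Gamma$ be a $p$-subgroup. In the Mackey formula for $\Res_LZ_x$, the term indexed by~$g$ vanishes unless ${}^gK\le L$. This proves~(a). It also shows that $\Res_KZ_x\simeq\Res_KZ$, compatibly with the maps from~$\unit$.

Since $K$ is normal in~$N$, formula~\eqref{eq:norm} writes $\Res_KZ$ as a tensor product of complexes $\Res_K({}^gC_L)$. Their two middle terms are $K$-sets without fixed points, and so they are killed by $\Et=\Et_\cF$. Therefore, on~$x$, the cone of $\Et\to\Et\otimes Z_x$ is an iterated extension of objects $\Et[3i]$ with $i\ge1$. This proves~(b).
\end{proof}

\section{Tame transformations}\label{sec:tame}

We want a transformation $\cR\to\cD$ over~$\cO$. To build it inductively, we let the domain vary.

\subsection{Sources and cells}

\begin{Def}
A \emph{source} is a contravariant pseudo-functor~$\cU$ on~$\cO$ whose values are disjoint unions, possibly empty, of small $\kk$-linear additive categories. We call the latter the \emph{pieces}, and we require the transition functors to be $\kk$-linear on each piece. Morphisms of sources are pseudo-natural transformations that are $\kk$-linear on each piece. With invertible modifications, sources form a $(2,1)$-category. We fix a universe for their values and take limits in a larger one.

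We regard $\cR$ and~$\cT$ as sources. For a family~$\cF$, the source $\cU|_\cF$ agrees with~$\cU$ on~$\cF$ and is empty elsewhere.
\end{Def}

\begin{Not}
Let $\cD[\cU]$ be the $\infty$-category of all natural transformations $\cU\to\cD$ over~$\cO$. It is stable, it has a pointwise t-structure, and it is a module over~$\cD(\Gamma)$. For $\cA$ a $\kk$-linear restriction 2-functor, such as $\cR$ or~$\cT$, let $\cA[\cU]$ be the category of transformations $\cU\to\cA$ that are $\kk$-linear on each piece. The categories $\cT[\cU]\subseteq\cR[\cU]$ are abelian. All these categories are contravariant in~$\cU$.
\end{Not}

\begin{Cons}
Let $x\in\cO$ and $W=\Aut(x)$. For a source~$\cU$, put
\[
\cU_x(y)=\big(\cU(x)\times\cO(y,x)\big)\hq W,
\]
where $\hq$ denotes homotopy orbits. Since $W$ acts freely on $\cO(y,x)$, this is a source, and it maps to~$\cU$. It is the left Kan extension of the $W$-category~$\cU(x)$.

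We call $\cC$ a \emph{cell of type~$x$} if $\cC_x\to\cC$ is an equivalence. Its \emph{boundary} is $\partial\cC=\cC|_\cF$, where $\cF$ consists of the orbits that admit a non-invertible map to~$x$. By construction,
\begin{equation}\label{eq:cell}
\cD[\cC]\simeq\Fun\big(\cC(x),\cD(x)\big)^{hW}
\quad\text{and}\quad
\cD[\partial\cC]\simeq\Fun\big(\cC(x),\Dh_\cF(x)\big)^{hW}.
\end{equation}
The first formula has obvious analogues for $\cR$ and~$\cT$.
\end{Cons}

\begin{Def}
A commutative square of sources is \emph{elementary} if, at each orbit, two of its parallel arrows are equivalences. The main example is the following. If $\cF$ and $\cF'=\cF\sqcup\{x\}$ are families, then
\begin{equation}\label{eq:skeleton}
\vcenter{\xymatrix@R=1.3em{
\partial\cU_x\ar[r]\ar[d] & \cU_x\ar[d]\\
\cU|_{\cF}\ar[r] & \cU|_{\cF'}}}
\end{equation}
is elementary. Indeed, the vertical arrows are equivalences at~$x$, and the horizontal arrows are equivalences at all other orbits.
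\end{Def}

\subsection{Standard and tame objects}

\begin{Def}
Let $S$ be a finite $\Gamma$-set. By base change, the functors
\[
\cT(x\times S)\xrightarrow{\ \eta\ }\Omega(x\times S)\xrightarrow{\ \mathrm{pr}_*\ }\Omega(x)\subseteq\cD(x)
\]
are natural in~$x$. So every $T\in\cT(-\times S)[\cU]$ defines an object $\langle S,T\rangle$ of~$\cD[\cU]$. We call such objects \emph{standard}. When $S$ is a point, we simply write~$\eta T$.

An object $M\in\cD[\cU]$ is \emph{tame} if, for every $x\in\cO$, its restriction to~$\cU_x$ belongs to the thick subcategory generated by the standard objects of~$\cD[\cU_x]$. Tame objects form a thick subcategory $\Tame[\cU]\subseteq\cD[\cU]$.
\end{Def}

\begin{Lem}\label{Lem:tame}
\begin{enumerate}[\rm(a)]
\item Tame objects are preserved by restriction along morphisms of sources, and by tensoring with perfect objects of~$\cD(\Gamma)$. If $\cC$ is a cell, then $\Tame[\cC]$ is generated by the standard objects.
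\item The functor $\Tame[-]$ sends elementary squares to pullback squares.
\item Let $M$ be tame. Its values are perfect, and they are represented by complexes in a fixed bounded range of degrees. On each piece, $M$ induces an additive functor to the homotopy category. If $p>0$, this functor is $\kk$-linear.
\end{enumerate}
\end{Lem}

\begin{proof}
Standard objects are preserved by restriction. Moreover $[S']\otimes\langle S,T\rangle$ is standard, for the set $S'\times S$. This gives~(a).

An elementary square is a pushout at each orbit, so $\cD[-]$ sends it to a pullback. For each~$x$, the cell $\cU_x$ of its terminal corner is also the corresponding cell of one of the two adjacent corners. This gives~(b).

In~(c), boundedness and additivity hold for standard objects and pass to thick subcategories, and there are finitely many orbits. For $\alpha\in\kk$ and $u\in\cU(x)$, consider the endomorphism $\delta=M(\alpha\cdot\id_u)-\alpha$ of~$M(u)$. It is natural in $M\in\cD[\cU_x]$, commutes with shifts, and vanishes on standard objects. So for $M$ tame it is nilpotent, of an order independent of~$\alpha$. Hence $M(\alpha^{p^r}\id_u)=\alpha^{p^r}$ for $r$ large. Since $\kk$ is perfect, $M$ is $\kk$-linear.
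\end{proof}

\begin{Not}
Let $\cC$ be a cell of type~$x$ and $T\in\cT(-\times S)[\cC]$. The orbits of $x\times S$ that project isomorphically onto~$x$ are the graphs of the maps $s\colon x\to S$. Define $\sigma T\in\cT[\cC]$ by
\[
(\sigma T)(u)=\bigoplus_{s\colon x\to S}(\id,s)^*T(u)\qquad\text{for }u\in\cC(x).
\]
The remaining orbits form an $\Aut(x)$-stable subset, and they are killed by~$Z_x$ by Proposition~\ref{Prop:Koszul}\,(a). Therefore we have in $\cD[\cC]$
\begin{equation}\label{eq:sigma}
Z_x\otimes\langle S,T\rangle\simeq Z_x\otimes\eta(\sigma T).
\end{equation}
\end{Not}

\section{Localization for tame transformations}\label{sec:loc}

\begin{Rec}\label{Rec:Karoubi}
Let $q\colon\cK\to\cK'$ be an exact functor between small idempotent-complete stable $\infty$-categories. It is a \emph{Karoubi quotient} if $\cK/\Ker q\to\cK'$ is fully faithful and every object of~$\cK'$ is a summand of an object in the image. We use four standard facts about such a~$q$.
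\begin{enumerate}[\rm(1)]
\item Every base change of~$q$ is a Karoubi quotient with the same kernel. Indeed, mapping spectra in a Verdier quotient are filtered colimits, which commute with pullbacks, and $B\oplus B[1]$ lies in the image of~$q$ for every $B\in\cK'$.
\item Non-connective K-theory $\mathbb{K}$ sends $\Ker q\to\cK\to\cK'$ to a fiber sequence~\cite{BGT13}. By~(1), it sends pullback squares along~$q$ to pullback squares.
\item If $B\in\cK'$ and $\xi\in\KZ(\cK)$ satisfy $q(\xi)=[B]$, then there exists $A\in\cK$ with $qA\simeq B$ and $[A]=\xi$. Some lift of~$B$ exists by Thomason's classification of dense subcategories~\cite[Theorem~2.1]{Tho97}. By~(2), we can correct its class by adding an object of~$\Ker q$.
\item If a thick subcategory of~$\cK$ contains $\Ker q$ and its image generates~$\cK'$, then it is all of~$\cK$.
\end{enumerate}
\end{Rec}

\begin{Lem}\label{Lem:fractions}
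Let $\cC$ be a cell of type~$x$, and let $q\colon\Tame[\cC]\to\Tame[\partial\cC]$ be the restriction.
\begin{enumerate}[\rm(a)]
\item Let $M,M'\in\Tame[\cC]$. The cone of $Q_x^{\otimes n}\otimes M\to M$ lies in~$\Ker q$. For $n$ large enough, $q$ induces a bijection
\[
\Hom(Q_x^{\otimes n}\otimes M,M')\cong\Hom(qM,qM').
\]
\item The functor $\Tame[\cC]/\Ker q\to\Tame[\partial\cC]$ is fully faithful.
\item The thick subcategory $\Ker q$ is generated by the objects $Z_x\otimes\eta T$, for $T\in\cT[\cC]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\cF$ be the family that defines~$\partial\cC$. Write $E$, $\Et$, $Q$, $Z$ for $E_\cF$, $\Et_\cF$, $Q_x$, $Z_x$. The cone in~(a) is an iterated extension of the objects $Z\otimes Q^{\otimes i}\otimes M$, and $Z$ vanishes on~$\cF$. This proves the first claim and gives an exact triangle
\[
E\otimes M\to Q^{\otimes n}\otimes M\to(\Et\otimes Q)^{\otimes n}\otimes M.
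\]
By Lemma~\ref{Lem:descent} and~\eqref{eq:cell}, we have $\Hom(E\otimes M,M')\cong\Hom(qM,qM')$. Both $M$ and~$M'$ are bounded for the t-structure, by Lemma~\ref{Lem:tame}\,(c). Connectivity in $\cD[\cC]$ is tested at~$x$. So the connectivity of the third term tends to infinity with~$n$, by Proposition~\ref{Prop:Koszul}\,(b). For large~$n$, that term has no non-zero maps to $M'$ or to~$M'[1]$. This proves~(a).

By~(a), every morphism $qM\to qM'$ comes from a fraction, and every morphism killed by~$q$ vanishes on some $Q^{\otimes n}\otimes M$. This gives~(b).

If $qM=0$, then $Q^{\otimes n}\otimes M\to M$ is zero for large~$n$, so $M$ is a summand of its cone. Hence $M$ lies in the thick subcategory generated by the $Z\otimes\langle S,T\rangle$. Now~(c) follows from~\eqref{eq:sigma}.
\end{proof}

\begin{Prop}\label{Prop:cell}
For every cell~$\cC$, the restriction $\Tame[\cC]\to\Tame[\partial\cC]$ is a Karoubi quotient.
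\end{Prop}

\begin{proof}
Let $\cC$ have type $x=\Gamma/K$. We argue by induction on~$|K|$. Consider the families~$\cF$ whose orbits all admit a non-invertible map to~$x$. By Lemma~\ref{Lem:fractions}\,(b), it suffices to prove that, for each of them, $\Tame[\cC|_\cF]$ is generated by restrictions of objects of~$\Tame[\cC]$. We use a second induction, on~$\cF$. The empty family is trivial.

Let $\cF'=\cF\sqcup\{y\}$, with $y=\Gamma/L$ and $|L|<|K|$. By~\eqref{eq:skeleton}, the functor $\Tame[\cC|_{\cF'}]\to\Tame[\cC|_\cF]$ is a base change of $\Tame[\cC_y]\to\Tame[\partial\cC_y]$. So it is a Karoubi quotient. Its kernel is generated by the objects $Z_y\otimes\eta T$, for $T\in\cT[\cC_y]$, extended by zero over~$\cF$. By Recollection~\ref{Rec:Karoubi}\,(4), it suffices to reach these objects.

Such a~$T$ is a functor to finite-dimensional vector spaces
\[
T\colon\big(\cC(x)\times\cO(y,x)\big)\hq\big(\Aut(x)\times\Aut(y)\big)\to\kk\text{-}\mathsf{mod},
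\]
linear in the first variable. For $f\colon y\to x$, the stabilizer of~$f$ in $\Aut(y)$ has the form $(N_\Gamma(L)\cap{}^gK)/L$, which is a $p$-group. It acts on each $T(u,f)$. The socle filtrations for these actions form a finite filtration of~$T$ by subfunctors. Since $\eta$ turns short exact sequences into exact triangles, we may assume that the stabilizers act trivially. Then $T$ factors through
\[
\big(\cC(x)\times\cO(y,x)/\Aut(y)\big)\hq\Aut(x).
\]

Let $S=\Gamma/N_\Gamma(L)$, and let $s\colon y\to S$ be the projection. It is invariant under~$\Aut(y)$. Sending $f$ to the image of $(f,s)\colon y\to x\times S$ defines an $\Aut(x)$-equivariant injection
\[
\cO(y,x)/\Aut(y)\hookrightarrow\Gamma\backslash(x\times S).
\]
Extend $T$ by zero along this injection. The result is a functor on the category $(\cC(x)\times\Gamma\backslash(x\times S))\hq\Aut(x)$, in other words an object $T'\in\cT(-\times S)[\cC]$.

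The object $Z_y\otimes\langle S,T'\rangle$ of $\Tame[\cC]$ vanishes over~$\cF$, by Proposition~\ref{Prop:Koszul}\,(a). By~\eqref{eq:sigma}, its restriction to $\cC_y$ is $Z_y\otimes\eta(\sigma(T'|_{\cC_y}))$. In the sum that defines~$\sigma$, the term indexed by the invariant map~$s$ is a direct summand isomorphic to~$T$. This finishes the proof.
\end{proof}

We also need a relative version, in order to prescribe our transformation on trivial modules. For a family~$\cF$, let $\cR^\cF\subseteq\cR$ be the source that agrees with~$\cR$ on~$\cF$ and with~$\cT$ elsewhere. Thus $\cR^\varnothing=\cT$ and $\cR^\cO=\cR$.

\begin{Prop}\label{Prop:relative}
If $\cF$ and $\cF'=\cF\sqcup\{x\}$ are families, then the restriction $\Tame[\cR^{\cF'}]\to\Tame[\cR^\cF]$ is a Karoubi quotient.
\end{Prop}

\begin{proof}
Let $\cC=\cR_x$ and $\cC^0=\cT_x$. Let $\cC'\subseteq\cC$ have value $\cT(x)$ at~$x$ and agree with~$\cC$ elsewhere. Lemma~\ref{Lem:tame}\,(b) gives
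\begin{align*}
\Tame[\cR^{\cF'}]&\simeq\Tame[\cR^\cF]\times_{\Tame[\cC']}\Tame[\cC],\\
\Tame[\cC']&\simeq\Tame[\cC^0]\times_{\Tame[\partial\cC^0]}\Tame[\partial\cC].
\end{align*}
By the first formula, it suffices to show that $q\colon\Tame[\cC]\to\Tame[\cC']$ is a Karoubi quotient.

The inclusion $i\colon\cT(x)\to\cR(x)$ has an $\Aut(x)$-equivariant right adjoint~$r$, given by fixed points, and $ri\cong\id$. Both functors define morphisms of cells. By~\eqref{eq:cell}, $r^*$ is a fully faithful left adjoint of~$i^*$ on tame objects. This holds both on the cells and on their boundaries, compatibly with restriction. So every $M\in\Tame[\cC]$ sits in an exact triangle
\[
r^*i^*M\to M\to M_0\qquad\text{with }i^*M_0=0.
\]
For $N\in\Tame[\cC^0]$ and $M'\in\Tame[\cC']$, the second formula gives
\[
\Hom(qr^*N,M')\cong\Hom(N,M'|_{\cC^0}),\qquad
\Hom(qM_0,M')\cong\Hom(M_0|_{\partial\cC},M'|_{\partial\cC}).
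\]
By the left-hand isomorphism, $q$ is bijective on morphisms out of~$r^*N$. In particular, $r^*N$ has no non-zero maps to~$\Ker q$. Next, the cone of $Q_x^{\otimes n}\otimes M_0\to M_0$ lies in~$\Ker q$. So the right-hand isomorphism and Lemma~\ref{Lem:fractions}\,(a) show that $\Tame[\cC]/\Ker q\to\Tame[\cC']$ is bijective on morphisms out of~$M_0$. By the five lemma, this functor is fully faithful.

Finally let $M'\in\Tame[\cC']$ and $N=M'|_{\cC^0}$. The cone $M''$ of the canonical map $qr^*N\to M'$ vanishes on~$\cC^0$. By Proposition~\ref{Prop:cell}, $M''|_{\partial\cC}$ is a summand of $M|_{\partial\cC}$ for some $M\in\Tame[\cC]$. Since $M''|_{\partial\cC}$ is killed by~$i^*$, it is also a summand of~$M_0|_{\partial\cC}$. Hence $M''$ is a summand of~$qM_0$. So $M'$ lies in the thick closure of the image of~$q$.
\end{proof}

\section{D\'evissage and $p$-subgroups}\label{sec:K}

\subsection{The canonical class}

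The next statement is the local-to-global principle announced in the Introduction. It concerns $\KZ$, but its proof uses the whole K-theory spectrum.

\begin{Prop}\label{Prop:kappa}
There exist homomorphisms $\kappa\colon\KZ(\cR[\cU])\to\KZ(\Tame[\cU])$, natural in the source~$\cU$, such that $\kappa[T]=[\eta T]$ for all $T\in\cT[\cU]$.
\end{Prop}

\begin{proof}
For a contravariant functor~$F$ from sources to spectra, define
\[
\widehat{F}(\cU)=\lim_{\cC\to\cU}F(\cC),
\]
the limit over all cells mapping to~$\cU$. This is the right Kan extension of the restriction of~$F$ to cells. The natural map $F\to\widehat{F}$ is an equivalence on cells, including the empty one.

The functor $\widehat{F}$ sends elementary squares to pullbacks. Indeed, for a cell $\cC$ of type~$x$, the groupoid $\Map(\cC,\cU)$ only depends on $\cU(x)$ with its action of~$\Aut(x)$. So $\Map(\cC,-)$ sends an elementary square to a square with two parallel equivalences, which is a pushout. And $\widehat{F}(\cU)$ is the limit of~$F$ weighted by the presheaf $\Map(-,\cU)$ on cells.

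Now take $F(\cU)=\mathbb{K}(\Tame[\cU])$. It sends the squares~\eqref{eq:skeleton} to pullbacks, by Lemma~\ref{Lem:tame}\,(b), Proposition~\ref{Prop:cell} and Recollection~\ref{Rec:Karoubi}\,(2). We claim that $F\to\widehat{F}$ is an equivalence on every~$\cU$. Argue by induction on the family $\cF'$ of orbits where $\cU$ is non-empty, and write $\cF'=\cF\sqcup\{x\}$ with $x$ maximal. In~\eqref{eq:skeleton}, the source $\cU_x$ is a cell, and the two left-hand sources are supported on~$\cF$. The claim follows.

Let $F_\cR(\cU)$ and $F_\cT(\cU)$ be the connective K-theory spectra of the abelian categories $\cR[\cU]$ and~$\cT[\cU]$. The functor $\eta\colon\cT[\cU]\to\Tame[\cU]$ sends short exact sequences to cofiber sequences, because these sequences split pointwise. It therefore induces a natural map $F_\cT\to F$; see~\cite{Bar15}.

Let $\cC$ be a cell of type $\Gamma/K$. The subcategory $\cT[\cC]\subseteq\cR[\cC]$ is closed under subobjects, quotients and finite sums. The socle filtration of $\kk K$-modules is functorial, invariant under automorphisms of~$K$, and of length at most~$|K|$. As $K$ is a $p$-group, every object of $\cR[\cC]$ thus has a finite filtration with subquotients in~$\cT[\cC]$. By Quillen's d\'evissage theorem~\cite[\S5, Theorem~4]{Qui73}, the map $F_\cT\to F_\cR$ is an equivalence on cells. Hence $\widehat{F}_\cT\simeq\widehat{F}_\cR$. We define $\kappa$ as $\pi_0$ of the composite
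\[
F_\cR\longrightarrow\widehat{F}_\cR\xleftarrow{\ \simeq\ }\widehat{F}_\cT\longrightarrow\widehat{F}\xleftarrow{\ \simeq\ }F.
\]
Its composite with $F_\cT\to F_\cR$ is the map induced by~$\eta$.
\end{proof}

\begin{Cor}\label{Cor:lift}
There exists $b\in\Tame[\cR]$ such that $b|_\cT\simeq\eta$ and $[b]=\kappa[\id]$, where $\id\in\cR[\cR]$ is the identity transformation.
\end{Cor}

\begin{proof}
Let $\xi_\cF\in\KZ(\Tame[\cR^\cF])$ be the restriction of~$\kappa[\id]$. Over $\cR^\varnothing=\cT$, the identity restricts to an object of~$\cT[\cT]$, so $\xi_\varnothing=[\eta]$. Enlarge $\cF$ one orbit at a time. By Proposition~\ref{Prop:relative} and Recollection~\ref{Rec:Karoubi}\,(3), an object of class~$\xi_\cF$ lifts to an object of class~$\xi_{\cF'}$.
\end{proof}

\subsection{Extension to all subgroups}

\begin{Cons}\label{Cons:theta}
Fix a finite subgroup $\mu\le\kk^\times$ that contains the values of all lines of all subgroups of the ambient group. An equivariant $\mu$-torsor $S\to X$ has an associated line bundle $\Lambda_S=\kk S\otimes_{\kk\mu}\kk$. Let $[z]$ denote the action of $z\in\mu$ on~$S$, and put
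\[
e_\mu=\frac1{|\mu|}\sum_{z\in\mu}z^{-1}[z]
\qquad\text{and}\qquad
\theta(\Lambda_S)=e_\mu[S]\in\Omega(X)^\natural.
\]
The automorphism $[z]$ acts as the scalar~$z$ on both $\Lambda_S$ and $e_\mu[S]$. Over an orbit, every line bundle is some~$\Lambda_S$, and $\Hom(\Lambda_S,\Lambda_{S'})=\kk[\mathrm{Iso}(S,S')]\otimes_{\kk\mu}\kk$. So $\theta$ extends to a $\kk$-linear morphism of restriction 2-functors $\theta\colon\cL\to\Omega^\natural$. On $\cT$ it agrees with~$\eta$.
\end{Cons}

We call a morphism into $\Kb(-)$ \emph{bounded} if all its values are represented by complexes in a fixed bounded range of degrees.

\begin{Thm}\label{Thm:p-local}
There exists a bounded $\kk$-linear morphism of restriction 2-functors $b\colon\cR\to\Kb(\Omega^\natural)$ such that $b|_\cL\cong e_1\theta$ and
\[
[\Psi^Kb_H(V)]=[\Res_{N_H(K)}V]\qquad\text{in }\GZ(\kk N_H(K))
\]
for every $H\le\Gamma$, every $V\in\cR(H)$ and every $p$-subgroup $K\le H$.
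\end{Thm}

\begin{proof}
By Lemma~\ref{Lem:descent}, the functor $e_1\cD$ is the right Kan extension of its restriction to~$\cO$, where it agrees with~$\cD$. So transformations into~$e_1\cD$ over all $\Gamma$-sets are the same as transformations into~$\cD$ over~$\cO$. In particular, the object~$b$ of Corollary~\ref{Cor:lift} extends to $b\colon\cR\to e_1\cD$. Over~$\cO$ we have $\cL=\cT$ and $\theta=\eta$, hence $b|_\cL\simeq e_1\theta$.

Let $P$ be a Sylow $p$-subgroup of~$H$. Every object $M$ of $e_1\cD(H)$ is naturally a summand of $\Ind_P^H\Res_PM$. So Lemma~\ref{Lem:tame}\,(c) implies that $b$ has perfect values, is bounded and is $\kk$-linear. (For $p=0$, linearity holds because $b=\eta$ over~$\cO$.) We now pass to homotopy categories.

It remains to compute the marks. Let $x=\Gamma/K$. The mark at~$K$ on $\Omega(x)$ sends $Y\to x$ to the vector space spanned by its equivariant sections, so it is invariant under~$\Aut(x)$. The object $\Res_KV\in\cR(x)$ is equivariant for the subgroup $N_H(K)/K$ of~$\Aut(x)$. Hence, for $M\in\Tame[\cR_x]$, the homology of $\Psi^KM(\Res_KV)$ is a representation of~$N_H(K)$. Taking Euler characteristics gives a homomorphism
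\[
\chi\colon\KZ(\Tame[\cR_x])\to\GZ(\kk N_H(K)),
\]
which sends the restriction of~$[b]$ to $[\Psi^Kb_H(V)]$. In $\KZ(\cR[\cR_x])$, the restriction of $[\id]$ is the sum of the classes of its socle layers $T_i\in\cT[\cR_x]$. By Proposition~\ref{Prop:kappa}, the restriction of~$[b]$ is therefore $\sum_i[\eta T_i]$. Finally $\chi[\eta T_i]$ is the class of the $i$-th $K$-socle layer of~$V$, and these classes add up to $[\Res_{N_H(K)}V]$.
\end{proof}

\section{Construction of $\can$}\label{sec:can}

We now apply Theorem~\ref{Thm:p-local} to several ambient groups, all of them subquotients of $\Gamma\times\mu$. Here $\mu=\{z\in\kk^\times\mid z^{|\Gamma|}=1\}$, which is large enough for Construction~\ref{Cons:theta} in each of them.

\subsection{The Burnside category}

\begin{Cons}\label{Cons:c}
Let $G$ be the ambient group. Let $J\le G$ be $p$-perfect, and put $N=N_G(J)$. For a module~$V$ over a subgroup of~$N$ that contains~$J$, put
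\[
t_JV=\bigoplus_{i\ge0}\big(\soc_J^{i+1}V/\soc_J^iV\big)^J,
\]
where $\soc_J^\bullet$ is the socle filtration of~$\Res_JV$. The class of $t_JV$ is the sum of the composition factors of~$V$ on which $J$ acts trivially. For an $N$-set~$X$, applying $t_J$ fiberwise over~$X^J$ sends bundles on~$X$ to bundles on the $N/J$-set~$X^J$. This operation is $\kk$-linear and natural in~$X$.

Let $b$ be given by Theorem~\ref{Thm:p-local} for the group~$N/J$. For $V\in\cR(X)$, define
\[
c^J_X(V)=e_J\Infl\big(b_{X^J}(t_JV)\big),
\]
where $\Infl$ regards $N/J$-sets over~$X^J$ as $N$-sets over~$X$. The idempotent $e_J$ kills every $N$-orbit without $J$-fixed points. So the inclusion of fixed points gives an isomorphism
\begin{equation}\label{eq:eJ}
e_J[Y^J]\cong e_J[Y],
\end{equation}
natural with respect to spans of $N$-sets. It follows that $c^J$ is a morphism of restriction 2-functors on~$N$. For a $G$-set~$X$, we finally put
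\[
c_X(V)=\bigoplus_J\Ind_{N_G(J)}^G\,c^J_{\Res X}(\Res V),
\]
with $J$ running through the $p$-perfect subgroups of~$G$ up to conjugacy. By base change, $c\colon\cR\to\Kb(\Omega^\natural)$ is a morphism of restriction 2-functors on~$G$. It is bounded and $\kk$-linear.
\end{Cons}

\begin{Prop}\label{Prop:c}
We have $c|_\cL\cong\theta$. For all $K\le H\le G$, the class $[\Psi^Kc_H(V)]$ is the sum of those composition factors of $\Res_{N_H(K)}V$ on which $K$ acts trivially.
\end{Prop}

\begin{proof}
Let $S\to X$ be an equivariant $\mu$-torsor. Then $t_J\Lambda_S$ is the line bundle $\Lambda_{S^J}$ on the image of~$S^J$, extended by zero. Comparing integral marks gives $e_J\Infl(e_1)=e_J$. So Theorem~\ref{Thm:p-local} and~\eqref{eq:eJ} yield isomorphisms
\[
c^J(\Lambda_S)\cong e_Je_\mu[S^J]\cong e_Je_\mu[S]=e_J\theta(\Lambda_S),
\]
natural in $S$ and~$X$. The projection formula and~\eqref{eq:Dress} then give $c|_\cL\cong\theta$.

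The mark at~$K$ of $c_H(V)$ is a direct sum indexed by the $p$-perfect subgroups of~$G$ that are normalized by~$K$. Because of the idempotents~$e_J$, only the term $J=O^p(K)$ survives. That term is $\Psi^{K/J}b(t_JV)$. Since $K/J$ is a $p$-group, its class is that of~$t_JV$, by Theorem~\ref{Thm:p-local}. To conclude, note that if $J$ acts trivially on a simple $N_H(K)$-module then so does~$K$, because $K/J$ is a normal $p$-subgroup of~$N_H(K)/J$.
\end{proof}

\subsection{Adding the lines}

\begin{Cons}
Take $G=\Gamma\times\mu$, and regard each $\Gamma$-set~$X$ as a $G$-set with trivial action of~$\mu$. Write $\Omega_G(X)$ for its Burnside category over~$G$. For a $G$-set $Y\to X$ on which $\mu$ acts freely, put
\[
\lambda[Y]=(Y/\mu,\Lambda_Y)\in\Lp(X).
\]
A map of $\mu$-free sets identifies the line bundle of its domain with the pullback of the line bundle of its codomain. Moreover $Y\mapsto Y/\mu$ preserves pullbacks of $\mu$-free sets. So $\lambda$ extends to spans, as a $\kk$-linear functor that is natural in~$X$.

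The central subgroup~$\mu$ acts naturally on all objects of~$\Omega_G(X)$. The resulting idempotent $e_\mu$ vanishes on the orbits that are not $\mu$-free, and $\lambda(e_\mu)=\id$ on the other ones. Hence $M\mapsto\lambda(e_\mu M)$ extends~$\lambda$ to a functor $\Omega_G(X)^\natural\to\Lp(X)^\natural$, which is again natural in~$X$.

For $V\in\cR(X)$, let $\widetilde{V}$ be $V$ with $\mu$ acting by scalars. We define
\[
\can_X(V)=\lambda\big(c_X(\widetilde{V})\big)\in\Kb(\Lp(X)^\natural).
\]
This is a bounded $\kk$-linear morphism of restriction 2-functors on~$\Gamma$.
\end{Cons}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We first prove the statements in~$\Kb(\Lp^\natural)$.

For~(a), let $S\to X$ be a $\Gamma$-equivariant $\mu$-torsor. The torsor of $\widetilde{\Lambda}_S$ is $S$ itself, with $\mu\le G$ acting by the torsor action. By Proposition~\ref{Prop:c},
\[
\can(\Lambda_S)\cong\lambda(e_\mu[S])=(X,\Lambda_S)=\eta(\Lambda_S),
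\]
naturally in $S$ and~$X$.

For~(b), note that the homology functors $\mathrm{H}_i\circ\eps\circ\can$ are morphisms of restriction 2-functors $\cR\to\cR$. The category $\cR(X)$ is the category of $\Gamma$-equivariant objects in $\cR(\Gamma\times X)$. So such a morphism is determined, up to isomorphism, by its restriction to free $\Gamma$-sets. On those we have $\cR=\cL$, and $\eps\circ\can\cong\eps\circ\eta$ is the identity by~(a).

For~(c), let $K\le H$ and let $\psi$ be a line of~$K$. The subgroup $K_\psi=\{(g,\psi(g)^{-1})\mid g\in K\}$ of $H\times\mu$ has normalizer $N_H(K,\psi)\times\mu$. For a $\mu$-free set~$Y$, the points of $Y^{K_\psi}$ are exactly those whose image in $Y/\mu$ is fixed by~$K$ and carries the line~$\psi$. So the $\psi$-isotypic part of $\Psi^K\lambda(M)$ is $e_\mu\Psi^{K_\psi}(M)$, naturally in~$M$.

Take $M=c(\widetilde{V})$. By Proposition~\ref{Prop:c}, the class of this isotypic part is the sum of those composition factors of $\Res_{N_H(K,\psi)}V$ on which $K$ acts through~$\psi$. Now induce to~$N_H(K)$ and sum over the $N_H(K)$-orbits of lines~$\psi$. By Clifford theory, $[\Psi^K\can_H(V)]$ is the sum of those composition factors of $\Res_{N_H(K)}V$ that restrict into~$\cL(K)$. By Lemma~\ref{Lem:Boltje}, this is $\Psi^K\beta_H[V]$. Lemma~\ref{Lem:marks} gives
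\[
[\can_H(V)]=\beta_H[V]\qquad\text{in }\KZ(\Lp(H)^\natural).
\]

It remains to remove the idempotent completion. Represent $\can_H(V)$ by a complex in degrees between $-m$ and~$m$, with $m$ independent of $H$ and~$V$. Adding contractible two-term complexes from the bottom up, we arrange that all terms belong to $\Lp(H)$, except perhaps the top one~$Y$. Since $\beta_H[V]$ comes from $\KZ(\Lp(H))$, so does~$[Y]$. Hence $Y\oplus Y'\cong Y''$ for some $Y',Y''\in\Lp(H)$. Adding the cone of~$\id_{Y'}$ in degrees $m+1$ and~$m$ produces a complex over~$\Lp(H)$.

Thus $\can$ factors through the full subcategory $\Kb(\Lp)$ of $\Kb(\Lp^\natural)$, and (d)~holds with $n=m+1$. Statement~(c) holds in $\KZ(\Lp(H))$, since that group is detected by the marks.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Monomial resolutions}

\begin{proof}[Proof of Corollary~\ref{Cor:resolution}]
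Let $W$ be a sum of copies of the complex regular representation of~$\Gamma$, of real dimension~$d$. Choose a finite $\Gamma$-CW structure of dimension~$d$ on the representation sphere~$S^W$. Its reduced cellular cochain complex lifts to $\Omega(\Gamma)$, with transfers in the differentials. Shift it so that cells of dimension~$i$ lie in degree~$d-i$, and call the result~$Q$.

The complex $\eps Q$ is a resolution of the trivial module. All fixed-point spheres have even dimension, so $[Q]=[\unit]$ in~$\KZ$. The codimension of the non-free locus grows with the number of copies. We can therefore arrange that $Q$ consists of free $\Gamma$-sets in degrees at most~$n$, for the integer~$n$ of Theorem~\ref{Thm:main}\,(d).

Put $P_\bullet=\eps(Q\otimes\can_H(V))$. This is a complex of monomial modules, of bounded length, whose only homology is~$V$ in degree zero. It is functorial and natural in~$H$, and its class is the image of~$\beta_H[V]$. Its terms are free in degrees at most~$0$. So its negative part splits off as a contractible complex, as in~\cite[Section~2]{BG23}. The remaining term in degree zero is stably free, hence free by Krull--Schmidt. This gives the resolution.
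\end{proof}

\subsection{The cyclic group of order $p$}

Let $p>0$ and let $C=\langle g\rangle$ have order~$p$. Then $\Lp(C)=\Omega(C)$ has two indecomposable objects, $\unit$ and~$[C]$. Boltje's formula reads $\beta_C[V]=\dim(V)\,[\unit]$.

\begin{Exa}
Let $V$ be the non-split extension of $\kk$ by~$\kk$. Put $\nu=\sum_ig^i$ and consider the complex
\[
Q=\Big(\unit\xrightarrow{\text{transfer}}[C]\xrightarrow{1-g}[C]\xrightarrow{\ \nu\ }[C]\xrightarrow{1-g}[C]\Big)
\]
in degrees $4,\ldots,0$. It has class~$[\unit]$, and $\eps Q$ resolves~$\kk$. The projection $[C]\to\unit$ in degree one is a chain map $Q\to\unit[1]$, which represents a generator of $\mathrm{H}^1(C,\kk)$. Its fiber resolves~$V$ and has class $2[\unit]=\beta_C[V]$. This is the basic mechanism of the paper: an extension class that is not a morphism of spans becomes one after tensoring with a suitable resolution of~$\unit$.
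\end{Exa}

The same group shows that Theorem~\ref{Thm:main} cannot be improved in two natural directions. Let $\mathsf{perm}(C)$ be the category of permutation $\kk C$-modules.

\begin{Prop}\label{Prop:sharp}
\begin{enumerate}[\rm(a)]
\item No object $Y$ of $\Lp(C)^\natural$ has class $\beta_C[\kk C]$ and satisfies $\eps Y\cong\kk C$.
\item There is no additive functor $s\colon\mathsf{perm}(C)\to\Kb(\Lp(C))$ such that $\eps\circ s$ is isomorphic to the inclusion $\mathsf{perm}(C)\to\Kb(\mathsf{perm}(C))$.
\end{enumerate}
\end{Prop}

\begin{proof}
For~(a), the only object of class $p[\unit]$ is $\unit^{\oplus p}$, and $\eps$ sends it to a trivial module.

For~(b), we have $\End(\unit)=\kk[t]/(t^2)$, where $t$ is the transfer $\unit\to[C]$ followed by the projection $[C]\to\unit$. The functor $\eps\colon\Omega(C)\to\mathsf{perm}(C)$ is full, and its kernel is generated by the radical morphism~$t$. So it preserves minimal complexes. This forces $s(\kk)\cong\unit$ and $s(\kk C)\cong[C]$. The spaces $\Hom(\unit,[C])$ and $\Hom([C],\unit)$ are one-dimensional. Hence $s$ sends the norm $\kk\to\kk C$ and the augmentation $\kk C\to\kk$ to non-zero multiples of the transfer and of the projection. The composite of the first two maps is $p=0$, whereas the composite of the last two is $t\neq0$. This is a contradiction.
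\end{proof}

\begin{Rem}
Suppose that $p$ divides~$|\Gamma|$, so that $\Gamma$ contains a copy of~$C$. By~(a), complexes are needed in Theorem~\ref{Thm:main} even if one allows idempotent completion. By~(b), the quasi-isomorphisms in Theorem~\ref{Thm:main}\,(b) cannot be made into natural homotopy equivalences on permutation modules. Such homotopy equivalences are what a categorification of the formula for trivial source modules~\cite{Bol98b} would require, because that formula splits induction in the split Grothendieck group.
\end{Rem}

\end{document}
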